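\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\st}{St}
\DeclareMathOperator{\re}{Re}
\newcommand*{\pr}{\mathrm{H}^*_2(N)}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\norm}[1]{\lVert #1\rVert}
\newcommand*{\dd}{\mathrm{d}}
\newcommand*{\ind}{\mathbf{1}}
\renewcommand*{\epsilon}{\varepsilon}

\title[Twisted moments without zero density estimates]
{Twisted moments of symmetric power $L$-functions without zero density estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Royer and Wu evaluated the complex moments of $L(1,\sym^mf)$, weighted by
$L(1/2,f)$, over the newforms of weight $2$ and squarefree level. We give a
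short proof of their theorem. It uses no zero density estimate and never
expands $L(s,\sym^mf)^z$ as a Dirichlet series. It also shows that the two
constants in their statement may be chosen freely, and it applies to the
weight $L(1,\sym^2f)$ as well.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The size of $L$-functions at $s=1$ in a family is usually studied by comparing
moments of high order with those of a random Euler product. For quadratic
characters, this was done by Montgomery \& Vaughan \cite{MV99} and Granville \&
Soundararajan \cite{GS03}. Symmetric squares of modular forms were considered by
Luo \cite{Luo99}, Royer \cite{Roy01} and Royer \& Wu \cite{RW05}, and general
symmetric powers by Cogdell \& Michel \cite{CM04} and Lau \& Wu \cite{LW06}.
Royer \& Wu \cite{RW07} then inserted the central value $L(1/2,f)$ as a weight,
and so found extreme values of $L(1,\sym^mf)$ among the forms with
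$L(1/2,f)\neq0$. Later work includes the weight $L(1/2,f)^2$ \cite{LRW10} and
estimates for the distribution functions \cite{Lam10}, \cite{Xia15}.

A zero density theorem is central to \cite{RW05}, \cite{CM04}, \cite{LW06},
\cite{RW07} and \cite{Xia15}. In \cite{RW07}, the theorem of Kowalski \& Michel
\cite{KM02} provides a wide zero-free region for most forms. For these forms, a
contour shift replaces $L(1,\sym^mf)^z$ by a short Dirichlet series. Its
coefficients are decomposed into characters of $\mathrm{SU}(2)$ and averaged,
and the resulting multiple sums are reassembled into an Euler product. The
purpose of this paper is to prove the theorem of Royer \& Wu without these steps.

We first fix the objects involved. Let $N$ be squarefree and let $\pr$ be the
set of primitive forms of weight $2$ for $\Gamma_0(N)$. The normalised Hecke
eigenvalues of $f\in\pr$ are written $\lambda_f(n)$, and its harmonic weight is
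\[
\omega^*(f):=\frac{N}{4\pi\varphi(N)(f,f)},
\]
where $(f,f)$ is the Petersson product. To each prime $p$ we attach a
probability space $(\Omega_p,\dd_p\theta)$, a point $\theta_{f,p}\in\Omega_p$
and local factors. If $p\nmid N$, then $\Omega_p=[0,\pi]$,
$\dd_p\theta=\frac2\pi\sin^2\theta\,\dd\theta$ and
\[
\lambda_f(p)=2\cos\theta_{f,p},\qquad
L_p(s,\sym^m,\theta):=\prod_{j=0}^m\bigl(1-e^{i(m-2j)\theta}p^{-s}\bigr)^{-1}.
\]
If $p\mid N$, then $\Omega_p=\{0,\pi\}$, the measure $\dd_p\theta$ is uniform and
\[
\lambda_f(p)=\frac{\cos\theta_{f,p}}{\sqrt p},\qquad
L_p(s,\sym^m,\theta):=\bigl(1-\cos(m\theta)p^{-s-m/2}\bigr)^{-1}.
\]
Thus $L(s,\sym^mf)=\prod_pL_p(s,\sym^m,\theta_{f,p})$ for $\re s>1$. We put
$\st:=\sym^1$.

\subsection{Twisted moments}

The main term is
\begin{equation}\label{eq:main}
L^{1,z}\left(\tfrac12,1;\st,\sym^m;N\right)
:=\prod_p\int_{\Omega_p}L_p(\tfrac12,\st,\theta)L_p(1,\sym^m,\theta)^z\,\dd_p\theta.
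\end{equation}
This agrees with the definition in \cite{RW07}. For $p\nmid N$, Weyl's
integration formula turns the factor into the integral over $\mathrm{SU}(2)$
used there. For $p\mid N$, the factor expands as
\[
\sum_{\substack{a,b\geq0\\ am+b\text{ even}}}\binom{z+a-1}{a}\frac1{p^{a(m/2+1)+b}},
\]
and the product of these sums is the quantity denoted there by $X_m^z(N)$.
We write $\log_n$ for the $n$-fold logarithm.

\begin{thmint}\label{thm:A}
Let $m\in\{1,2,4\}$ and fix any $c>0$ and $\delta>0$. Uniformly for squarefree
$N\geq1$ and complex $z$ with
\begin{equation}\label{eq:range}
\abs z\leq c\,\frac{\log(2N)}{\log_2(3N)\log_3(20N)},
\end{equation}
we have
\begin{multline*}
\sum_{f\in\pr}\omega^*(f)L\left(\tfrac12,f\right)L(1,\sym^mf)^z\\
=L^{1,z}\left(\tfrac12,1;\st,\sym^m;N\right)
+O_{c,\delta}\left(\exp\left[-\delta\frac{\log(2N)}{\log_2(3N)}\right]\right).
\end{multline*}
\end{thmint}

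The main theorem of \cite{RW07} is this statement for \emph{some} $c>0$ and
$\delta>0$. The second theorem of that paper follows from the same argument,
with the same improvement.

\begin{thmint}\label{thm:B}
Under the hypotheses of Theorem~\ref{thm:A}, and up to the same error term,
the sum
\[
\sum_{f\in\pr}\omega^*(f)L(1,\sym^2f)L(1,\sym^mf)^z
\]
equals $\prod_p\int_{\Omega_p}L_p(1,\sym^2,\theta)L_p(1,\sym^m,\theta)^z\,\dd_p\theta$.
\end{thmint}

\subsection{The method and its sources}

We regard $\omega^*(f)L(1/2,f)$ as a positive measure. One first moment,
in which neither $m$ nor $z$ appears, shows that it is close to a product
measure (Lemma~\ref{lem:compare}). We then cut the Euler product at
$N^{1/100}$. Below the cut, each factor is divided by its mean and a sieve
identity truncates the product. The truncation has mean exactly $1$ for the
product measure, so \eqref{eq:main} appears without computation
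(Proposition~\ref{prop:small}). Above the cut, only the logarithm has to be
bounded. This does not involve $z$, and it follows from the Cauchy--Schwarz
inequality and Rankin--Selberg theory (Proposition~\ref{prop:large}).

The individual devices are known. The random model is that of \cite{CM04}. For
the distribution of Hecke eigenvalues weighted by central values, see Royer
\cite{Roy00} and Knightly \& Reno \cite{KR18}. Lemma~\ref{lem:first} is a
standard computation, of the kind also made in \cite[\S2]{RW07}. The norms of
\S\ref{sec:compare} are those of a weighted Wiener algebra. Identity
\eqref{eq:sieve} comes from the combinatorial sieve \cite[Chapter~6]{FI10}, and
its use to compare with independent variables is in the spirit of Kubilius
\cite{Kub64}. Lemma~\ref{lem:fibre} is Tur\'an's variance argument.
Proposition~\ref{prop:large} is a bare form of the mean value argument of Duke
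\& Kowalski \cite{DK00}, a kind of estimate which also underlies \cite{KM02}.
We apply it to a power of a sum over primes, as is done in \cite{MV99} and
\cite{LW08}. What we believe to be new is the combination, in particular the
proof of Proposition~\ref{prop:small}.

\subsection{Notation}\label{sec:notation}

We factor $n=n_Nn^{(N)}$ with $n_N\mid N^\infty$ and $(n^{(N)},N)=1$, and put
$\zeta_N(2):=\prod_{p\mid N}(1-p^{-2})^{-1}$. The largest prime factor of $d$ is
$P^+(d)$. If $F$ is a function on $\Omega:=\prod_p\Omega_p$, then $F(f)$ is its
value at $(\theta_{f,p})_p$. The integral of $F$ against a measure $\mu$ is
written $\mu(F)$. Implied constants may depend on $c$, $\delta$ and $\epsilon$.

\section{Modular tools}

\subsection{Four standard facts}\label{sec:facts}

Here is everything we quote. Let $m\in\{1,2,4\}$ and $f,g\in\pr$. Since $N$ is
squarefree, $\sym^mf$ is a self-dual cuspidal automorphic representation of
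$\mathrm{GL}(m+1)$, of conductor $N^m$ (see \cite{GJ78}, \cite{Kim03},
\cite{KS02} and \cite[\S3]{CM04}).

\smallskip\noindent
(F1) \emph{The trace formula} \cite[Corollary~2.10]{ILS00}. If $(u,N)=1$ and
$(v,N^2)\mid N$, then
\[
\sum_{f\in\pr}\omega^*(f)\lambda_f(u)\lambda_f(v)
=\ind_{u=v}+O\left(\frac{(uv)^{1/4}(uvN)^\epsilon}{N\sqrt{(v,N)}}\right).
\]

\smallskip\noindent
(F2) \emph{The central value.} We have $L(1/2,f)\geq0$ \cite{Guo96}. The
functional equation gives, with a sign depending only on $N$,
\[
L\left(\tfrac12,f\right)=\bigl(1\pm\sqrt N\lambda_f(N)\bigr)
\sum_{q\geq1}\frac{\lambda_f(q)}{\sqrt q}e^{-2\pi q/\sqrt N}.
\]

\smallskip\noindent
(F3) \emph{Individual bounds.} We have $L(1,\sym^mf)>0$ and
\[
\abs{\log L(1,\sym^mf)}\ll\log_2(3N),\qquad
L'(s,\sym^mf)\ll N^\epsilon\quad(1\leq s\leq2).
\]
The first bound is \cite[Lemmas~4.1 and~4.2]{CM04}, Landau--Siegel zeros being
excluded for these $m$ by \cite{HR95}, \cite{GHL94} and \cite{RaW03}. The second
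follows from the convexity bound and Cauchy's formula.

\smallskip\noindent
(F4) \emph{Rankin--Selberg convolutions.} Write $f\sim g$ if
$\lambda_f(p^m)=\lambda_g(p^m)$ for all $p\nmid N$. There is an absolute
constant $A>0$ such that, if $f\not\sim g$, the product
\[
L_{f,g}(s):=\prod_{p\nmid N}\ \prod_{0\leq j,j'\leq m}
\bigl(1-e^{i(m-2j)\theta_{f,p}+i(m-2j')\theta_{g,p}}p^{-s}\bigr)^{-1}
\]
extends to an entire function which is $O((N\abs s)^A)$ for $\re s\geq3/4$.
This is a weak form of the convexity bound for $L(s,\sym^mf\times\sym^mg)$,
since removing the factors at $p\mid N$ costs at most $N^{O(1)}$. See
\cite{JPSS83}, \cite{MW89}, \cite{BH97} and the account in
\cite[Chapter~5]{IK04}.

\begin{rem}
The proof in \cite{RW07} also rests on these facts. It uses the convexity
bounds in (F3) and (F4) through the results it quotes from \cite[\S5]{CM04}.
\end{rem}

\subsection{A first moment of the central value}\label{sec:first}

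Let $\nu$ be the measure on $\pr$ with masses
\[
\nu_f:=\zeta_N(2)^{-1}\omega^*(f)L\left(\tfrac12,f\right)\geq0.
\]
Let $\mu$ be the product measure on $\Omega$ whose factor at $p$ is the
probability measure proportional to $L_p(\frac12,\st,\theta)\,\dd_p\theta$.
Define functions $e_n$ on $\Omega$, multiplicatively in $n$, by
\[
e_{p^k}:=\frac{\sin(k+1)\theta_p}{\sin\theta_p}\quad(p\nmid N),\qquad
e_{p^k}:=\cos k\theta_p=(\cos\theta_p)^k\quad(p\mid N).
\]
Then $e_n(f)=\sqrt{n_N}\,\lambda_f(n)$. The factor $L_p(\frac12,\st,\theta_p)$
equals $\sum_ke_{p^k}p^{-k/2}$ if $p\nmid N$, and $(1-p^{-2})^{-1}(1+e_p/p)$ if
$p\mid N$. By orthonormality, its integral for $\dd_p\theta$ is $1$ in the first
case and $(1-p^{-2})^{-1}$ in the second, and
\begin{equation}\label{eq:mu}
\mu(e_{p^k})=p^{-k/2}\quad(p\nmid N),\qquad \mu(e_p)=p^{-1}\quad(p\mid N).
\end{equation}

\begin{lem}\label{lem:first}
For all $n\geq1$, we have $\nu(e_n)=\mu(e_n)+O(nN^{-1/4})$. In particular, the
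total mass of $\nu$ is bounded.
\end{lem}

\begin{proof}
Let $\Delta(a,b)$ be $1$ if $a^{(N)}=b^{(N)}$ and $a_Nb_N$ is a square, and $0$
otherwise. Write $a_Nb_N$ as a square times a squarefree integer $w$. Then
$e_a(f)e_b(f)=\sqrt w\,\lambda_f(a^{(N)})\lambda_f(b^{(N)}w)$, so (F1) gives
\begin{equation}\label{eq:orth}
\sum_{f\in\pr}\omega^*(f)e_a(f)e_b(f)
=\Delta(a,b)+O\bigl((ab)^{1/4+\epsilon}N^{-1+\epsilon}\bigr)\qquad(a,b\geq1).
\end{equation}
Since $e_{p^2}=1$ for $p\mid N$, we may assume that $n=n'h$ with $(n',N)=1$ and
$h\mid N$. By (F2), \eqref{eq:orth} and $e_Ne_n=e_{Nn}$,
\[
\zeta_N(2)\nu(e_n)=\sum_{q\geq1}\frac{e^{-2\pi q/\sqrt N}}{\sqrt{qq_N}}
\bigl[\Delta(q,n)\pm\Delta(q,Nn)\bigr]+O(nN^{-3/8+\epsilon}).
\]
The term $\Delta(q,Nn)$ selects $q=n'(N/h)v^2$ with $v\mid N^\infty$, and
contributes $O(h/N)$. The term $\Delta(q,n)$ selects $q=nv^2$ with
$v\mid N^\infty$, and contributes
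\[
\frac1{h\sqrt{n'}}\sum_{v\mid N^\infty}\frac{e^{-2\pi nv^2/\sqrt N}}{v^2}
=\frac{\zeta_N(2)}{h\sqrt{n'}}
+O\Bigl(\sum_{v\geq1}\min\Bigl\{\frac1{v^2},\frac n{\sqrt N}\Bigr\}\Bigr).
\]
The last sum is $O(\sqrt nN^{-1/4})$, and $1/(h\sqrt{n'})=\mu(e_n)$ by \eqref{eq:mu}.
\end{proof}

\subsection{Comparison of the two measures}\label{sec:compare}

For $n=\prod p^{k_p}$, put $\psi_n:=\prod_p\cos(k_p\theta_p)$. For $t\in[0,1]$
and $F\colon\Omega\to\mathbb C$, put
\[
\norm F_t:=\inf\Bigl\{\sum_{n\geq1}\abs{\gamma_n}n^t\colon
F=\sum_{n\geq1}\gamma_n\psi_n\Bigr\}.
\]
The product $\psi_a\psi_b$ is a convex combination of functions $\psi_n$ with
$n\mid ab$. Hence
\[
\sup\abs F\leq\norm F_t,\qquad
\norm{FG}_t\leq\norm F_t\norm G_t,\qquad
\norm{e^F-1}_t\leq e^{\norm F_t}-1.
\]

\begin{lem}\label{lem:compare}
If $t\in[0,1]$ and $\norm F_t<\infty$, then
\[
\nu(F)=\mu(F)+O\bigl(N^{-t/4}\norm F_t\bigr)
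\]
with an absolute implied constant.
\end{lem}

\begin{proof}
For $p\nmid N$, we have $2\cos\theta_p=e_p$ and
$2\cos k\theta_p=e_{p^k}-e_{p^{k-2}}$ for $k\geq2$. So $\psi_n$ is a linear
combination of the $e_d$ with $d\mid n$, and the absolute values of the
coefficients have sum at most $1$. Lemma~\ref{lem:first} and the bound
$\abs{\psi_n}\leq1$ give
\[
\nu(\psi_n)-\mu(\psi_n)\ll\min\{1,nN^{-1/4}\}\leq n^tN^{-t/4}.
\]
Multiply by $\gamma_n$ and sum.
\end{proof}

\section{Twisting by $L(1/2,f)$}\label{sec:twist}

We now prove Theorem~\ref{thm:A}. Put $Z:=\abs z+1$ and
\[
\ell_p:=\log L_p(1,\sym^m,\theta_p),\qquad
\phi_p:=z\ell_p,\qquad a_p:=\mu(e^{\phi_p}).
\]
The moment to be computed is $\zeta_N(2)\sum_f\nu_fL(1,\sym^mf)^z$, and the main
term \eqref{eq:main} is $\zeta_N(2)\prod_pa_p$. We have
\[
\ell_p=\sum_{k\geq1}\sum_{j=0}^m\frac{\cos((m-2j)k\theta_p)}{kp^k}\quad(p\nmid N),
\qquad
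\ell_p=\sum_{k\geq1}\frac{\cos(mk\theta_p)}{kp^{k(1+m/2)}}\quad(p\mid N).
\]
In particular $\ell_p=\ind_{p\nmid N}\,e_{p^m}/p+O(p^{-3/2})$. Using
\eqref{eq:mu} and $m\leq4$, we obtain
\begin{equation}\label{eq:phi}
\mu(\phi_p)\ll Zp^{-3/2},\qquad
\norm{\phi_p}_t\ll Zp^{4t-1}\quad(0\leq t\leq1/8).
\end{equation}
It follows that $\prod_pa_p$ converges locally uniformly in $z$. If $N$ is
bounded, then so is $z$ and the theorem is trivial. We therefore take $N$ large
in terms of $c$ and $\delta$, and set
\[
x:=N^{1/100},\qquad y:=(\log N)^2.
\]
By \eqref{eq:range},
\begin{equation}\label{eq:Z}
Z=o(\sqrt y),\qquad e^{O(Z\log_2N)}=N^{o(1)}.
\end{equation}

\subsection{The small primes}\label{sec:small}

\begin{prop}\label{prop:small}
We have
\[
\nu\Bigl(\prod_{p\leq x}e^{\phi_p}\Bigr)
=\prod_{p\leq x}a_p+O\left(\exp\left[-\delta\frac{\log N}{\log_2N}\right]\right).
\]
\end{prop}

\begin{proof}
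Let $p>y$ and $0\leq t\leq1/8$. By \eqref{eq:phi} and \eqref{eq:Z}, we have
$\norm{\phi_p}_t=o(1)$ and
\begin{equation}\label{eq:ap}
a_p=1+\mu(\phi_p)+O(Z^2p^{-2})=1+O(Zp^{-3/2}).
\end{equation}
Hence $u_p:=e^{\phi_p}/a_p-1$ satisfies, with an absolute constant $C$,
\begin{equation}\label{eq:up}
\mu(u_p)=0,\qquad \norm{u_p}_t\leq CZp^{4t-1},\qquad
\abs{u_p}\leq CZ/p\leq p^{-1/2}.
\end{equation}
Let $Q:=\prod_{y<p\leq x}p$ and $u_d:=\prod_{p\mid d}u_p$ for $d\mid Q$. Then
\[
\prod_{p\leq x}e^{\phi_p}=G\sum_{n\mid Q}u_n,\qquad
G:=\prod_{p\leq y}e^{\phi_p}\prod_{p\mid Q}a_p,
\]
and $\prod_{p\mid Q}\abs{a_p}\ll1$ by \eqref{eq:ap}.

Given $n\mid Q$ with $n>x^2$, multiply its prime factors in increasing order,
and let $q$ be the prime at which the product first exceeds $x^2$. Sorting by
$q$ gives
\begin{equation}\label{eq:sieve}
\sum_{n\mid Q}u_n
=S+\sum_{\substack{q\mid Q\\ q\text{ prime}}}R_q\,u_q\prod_{q<p\leq x}(1+u_p),
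\end{equation}
where
\[
S:=\sum_{\substack{d\mid Q\\ d\leq x^2}}u_d,\qquad
R_q:=\sum_{\substack{d\mid Q,\ P^+(d)<q\\ x^2/q<d\leq x^2}}u_d.
\]
For $0<t\leq1/8$, both $\norm S_t$ and $\norm{R_q}_t$ are at most
\begin{equation}\label{eq:norm}
\sum_{d\mid Q}\Bigl(\frac{x^2}d\Bigr)^{5t}\norm{u_d}_t
\leq x^{10t}\prod_p\bigl(1+CZp^{-1-t}\bigr)\leq N^{t/10}\zeta(1+t)^{CZ}.
\end{equation}

\emph{The terms $R_q$.} By independence, the $u_d$ are orthogonal for $\mu$.
Those occurring in $R_q$ have $d>x$, hence $\abs{u_d}\leq x^{-1/2}$. Therefore
\[
\mu(\abs{R_q}^2)\leq x^{-1/2}\prod_{p\mid Q}(1+CZ/p)\leq N^{-1/200+o(1)}.
\]
By Lemma~\ref{lem:compare} and \eqref{eq:norm} with $t=1/8$, replacing $\mu$ by
$\nu$ changes the left side by at most $N^{-1/32+1/40+o(1)}=N^{-1/160+o(1)}$.
So $\nu(\abs{R_q})\leq N^{-1/400+o(1)}$, uniformly in $q$. The remaining factors
are bounded trivially: by \eqref{eq:phi}, \eqref{eq:up} and \eqref{eq:Z},
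\[
\sup\abs G\sum_{\substack{q\mid Q\\ q\text{ prime}}}\frac{CZ}q
\prod_{q<p\leq x}\Bigl(1+\frac{CZ}p\Bigr)\leq N^{o(1)}.
\]
Thus \eqref{eq:sieve} gives
\[
\nu\Bigl(\prod_{p\leq x}e^{\phi_p}\Bigr)=\nu(GS)+O(N^{-1/500}).
\]

\emph{The term $S$.} Since $\mu(S)=1$, independence gives
$\mu(GS)=\prod_{p\leq x}a_p$. Take $t=K/\log_2N$, with a constant $K\geq1$ to be
chosen. For $p\leq y$ we have $p^{4t}=1+O_K(t\log p)$, so that
\[
\sum_{p\leq y}p^{4t-1}=\log_3N+O_K(1),\qquad \log\zeta(1+t)=\log_3N+O_K(1).
\]
By \eqref{eq:phi} and \eqref{eq:norm}, there is a constant $C_1$, independent of
$K$, such that $\norm{GS}_t\ll N^{t/10}\exp(C_1Z\log_3N)$ once $N$ is large in
terms of $K$. Lemma~\ref{lem:compare} and \eqref{eq:range} now give
\[
\nu(GS)-\prod_{p\leq x}a_p
\ll\exp\left[\Bigl(2cC_1-\frac{3K}{20}\Bigr)\frac{\log N}{\log_2N}\right].
\]
It suffices to choose $K$ with $3K/20\geq2cC_1+\delta$.
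\end{proof}

\subsection{The large primes}\label{sec:large}

We first check that the pairs left out of (F4) are rare.

\begin{lem}\label{lem:fibre}
For every $g\in\pr$, we have $\sum_{f\sim g}\nu_f\ll N^{-1/200}$.
\end{lem}

\begin{proof}
For $p\nmid N$, let $V_p:=(e_{p^m}-\lambda_g(p^m))^2$. Its integral for
$\dd_p\theta$ is $1+\lambda_g(p^m)^2$. Since
$L_p(\frac12,\st,\theta)\geq(1+2^{-1/2})^{-2}>1/3$, we get $\mu(V_p)\geq1/3$. Put
\[
W:=\sum_{p\leq x,\ p\nmid N}\bigl(V_p-\mu(V_p)\bigr).
\]
Then $\mu(W^2)\ll x$ by independence, and $\norm W_1\ll x^9$.
Lemma~\ref{lem:compare} with $t=1$ gives $\nu(W^2)\ll x+N^{-1/4}x^{18}\ll x$.
If $f\sim g$, then every $V_p(f)$ vanishes. As $N$ has $O(\log N)$ prime
factors, this forces $\abs{W(f)}\gg x^{3/4}$. Chebyshev's inequality gives the
bound $O(x^{-1/2})$.
\end{proof}

\begin{prop}\label{prop:large}
Let $r(f):=\log L(1,\sym^mf)-\sum_{p\leq x}\ell_p(f)$. There is an absolute
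constant $\eta>0$ such that $\nu(\abs r)\ll N^{-\eta}$.
\end{prop}

\begin{proof}
Let $b_f$ be the completely multiplicative function with $b_f(p)=\lambda_f(p^m)$
if $p>200$ and $p\nmid N$, and $b_f(p)=0$ otherwise. It is real and
$\abs{b_f(p)}\leq5$. Put $\kappa:=10^{-4}$ and $\sigma:=1+N^{-\kappa}$.

Moving from $s=1$ to $s=\sigma$ changes $\log L(s,\sym^mf)$ by
$O(N^{-\kappa/2})$, by (F3). It changes the logarithm of the factor at $p$ by
$O(N^{-\kappa}p^{-1}\log p)$. At $\sigma$ the Euler product converges
absolutely, and the logarithm of the factor at $p>x$ is
$b_f(p)p^{-\sigma}+O(p^{-3/2})$. Hence
\begin{equation}\label{eq:T}
r(f)=T(f)+O(N^{-\kappa/2}),\qquad T(f):=\sum_{p>x}\frac{b_f(p)}{p^\sigma}.
\end{equation}

Fix an even integer $k\geq400(A+1)$ and put $Y:=x^k$. Then
\[
T(f)^k=\sum_{n>Y}\frac{\beta(n)b_f(n)}{n^\sigma},
\]
where $0\leq\beta(n)\leq k!$ and $\beta$ does not depend on $f$. We average over
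$f$, apply the Cauchy--Schwarz inequality in $n$, and use
$\ind_{n>Y}\leq2(1-e^{-n/Y})$. This gives
\begin{equation}\label{eq:CS}
\nu(T^k)^2\ll\zeta(\sigma)\sum_{n>Y}\frac1{n^\sigma}\Bigl(\sum_f\nu_fb_f(n)\Bigr)^2
\ll N^\kappa\sum_{f,g}\nu_f\nu_gB(f,g),
\end{equation}
where
\[
B(f,g):=\sum_{n\geq1}\frac{b_f(n)b_g(n)}{n^\sigma}\bigl(1-e^{-n/Y}\bigr).
\]
For every pair of forms,
\[
\abs{B(f,g)}\leq\prod_{p>200}(1-25p^{-\sigma})^{-1}\ll\zeta(\sigma)^{25}\ll N^{25\kappa}.
\]

Suppose now that $f\not\sim g$, and let $D(s):=\sum_nb_f(n)b_g(n)n^{-s}$. For
$p>200$ and $p\nmid N$, the Euler factors of $D$ and $L_{f,g}$ have the same
coefficient of $p^{-s}$, and $25p^{-3/4}<1/2$. So, on $\re s\geq3/4$, every
Euler factor of $D/L_{f,g}$ is holomorphic and equal to $1+O(p^{-3/2})$. By
(F4), $D$ is holomorphic and $O((N\abs s)^A)$ for $\re s>3/4$. Insert the Mellin
integral for $e^{-n/Y}$ and move the contour to the left. The residue at $0$
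cancels $D(\sigma)$, which leaves
\[
B(f,g)=-\frac1{2\pi i}\int_{(-1/4)}D(\sigma+s)\Gamma(s)Y^s\,\dd s
\ll N^AY^{-1/4}\leq N^{-1}.
\]
By \eqref{eq:CS} and Lemma~\ref{lem:fibre},
\[
\nu(T^k)^2\ll N^{\kappa-1}+N^{26\kappa-1/200}\ll N^{-1/500}.
\]
Since $k$ is even, H\"older's inequality gives $\nu(\abs T)\ll N^{-1/(1000k)}$.
The result follows from \eqref{eq:T}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}\label{sec:end}

Both $\log L(1,\sym^mf)$ and $\sum_{p\leq x}\ell_p(f)$ are $O(\log_2N)$, the
first by (F3) and the second trivially. By the mean value inequality and
\eqref{eq:Z}, every $f\in\pr$ therefore satisfies
\[
\Bigl\lvert L(1,\sym^mf)^z-\prod_{p\leq x}e^{\phi_p(f)}\Bigr\rvert
\leq N^{o(1)}\abs{r(f)}.
\]
Propositions~\ref{prop:large} and~\ref{prop:small} then give
\[
\sum_f\nu_fL(1,\sym^mf)^z
=\prod_{p\leq x}a_p+O\left(\exp\left[-\delta\frac{\log N}{\log_2N}\right]\right).
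\]
We have $\prod_{p\leq x}\abs{a_p}\leq N^{o(1)}$ by \eqref{eq:phi} and
\eqref{eq:Z}, and $\prod_{p>x}a_p=1+O(Zx^{-1/2})$ by \eqref{eq:ap}. So the
product may be extended to all primes at a cost of $N^{-1/200+o(1)}$. We
conclude by multiplying by $\zeta_N(2)\leq\zeta(2)$ and noting that
$\log(2N)/\log_2(3N)\leq\log N/\log_2N+1$. \qed

\begin{rem}
It is noted in \cite{RW07} that the theorem holds for any $m$ for which the
$\sym^mf$ are cuspidal automorphic and have no Landau--Siegel zero. The proof
above gives this too, with constants depending on $m$, because (F3) and (F4)
then hold. For $m>4$ only the numerical values change. One takes
$x=N^{1/(20m+20)}$, replaces $4t$, $5t$ and $1/8$ by $mt$, $(m+1)t$ and
$1/(2m)$, replaces $25$ by $(m+1)^2$ and the condition $p>200$ by
$p>(2m+2)^3$, and takes $\kappa$ small and $k$ large in terms of $m$.
\end{rem}

\section{Twisting by $L(1,\sym^2f)$}

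To prove Theorem~\ref{thm:B}, take instead $\nu_f:=\omega^*(f)$ and
$\mu:=\bigotimes_p\dd_p\theta$. Then $\mu(e_n)=\Delta(n,1)$, so
Lemma~\ref{lem:first} follows from \eqref{eq:orth} with $b=1$. The proofs of
Lemmas~\ref{lem:compare} and~\ref{lem:fibre} and of Proposition~\ref{prop:large}
carry over, now with $\mu(V_p)\geq1$. Put
\[
\phi_p:=\log L_p(1,\sym^2,\theta_p)+z\log L_p(1,\sym^m,\theta_p).
\]
This function of $\theta_p$ satisfies \eqref{eq:phi}, which is all that the
proof of Proposition~\ref{prop:small} requires of it. The argument of
\S\ref{sec:end}, with Proposition~\ref{prop:large} applied to both $\sym^2$ and
$\sym^m$, shows that the moment is $\prod_p\mu(e^{\phi_p})$ up to the stated
error. \qed

\section{An index of notation}

\begin{center}
\begin{tabular}{|l|l||l|l|}
\hline
$\Omega$, $n_N$, $n^{(N)}$, $\zeta_N(2)$, $P^+$ & \S\ref{sec:notation} &
$\psi_n$, $\norm{\cdot}_t$ & \S\ref{sec:compare}\\
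$f\sim g$, $L_{f,g}$, $A$ & \S\ref{sec:facts} &
$Z$, $\ell_p$, $\phi_p$, $a_p$, $x$, $y$ & \S\ref{sec:twist}\\
$\mu$, $\nu$, $\nu_f$, $e_n$, $\Delta$ & \S\ref{sec:first} &
$r(f)$ & \S\ref{sec:large}\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{JPSS83}

\bibitem[BH97]{BH97}
C.~J. Bushnell and G.~Henniart, \emph{An upper bound on conductors for pairs},
J. Number Theory \textbf{65} (1997), 183--196.

\bibitem[CM04]{CM04}
J.~Cogdell and P.~Michel, \emph{On the complex moments of symmetric power
$L$-functions at $s=1$}, Int. Math. Res. Not. (2004), no.~31, 1561--1617.

\bibitem[DK00]{DK00}
W.~Duke and E.~Kowalski, \emph{A problem of Linnik for elliptic curves and
mean-value estimates for automorphic representations}, Invent. Math.
\textbf{139} (2000), 1--39.

\bibitem[FI10]{FI10}
J.~Friedlander and H.~Iwaniec, \emph{Opera de cribro}, Amer. Math. Soc. Colloq.
Publ., vol.~57, 2010.

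\bibitem[GHL94]{GHL94}
D.~Goldfeld, J.~Hoffstein, and D.~Lieman, \emph{An effective zero-free region},
Ann. of Math. (2) \textbf{140} (1994), 177--181.

\bibitem[GJ78]{GJ78}
S.~Gelbart and H.~Jacquet, \emph{A relation between automorphic representations
of $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$}, Ann. Sci. \'Ecole Norm. Sup. (4)
\textbf{11} (1978), 471--542.

\bibitem[GS03]{GS03}
A.~Granville and K.~Soundararajan, \emph{The distribution of values of
$L(1,\chi_d)$}, Geom. Funct. Anal. \textbf{13} (2003), 992--1028.

\bibitem[Guo96]{Guo96}
J.~Guo, \emph{On the positivity of the central critical values of automorphic
$L$-functions for $\mathrm{GL}(2)$}, Duke Math. J. \textbf{83} (1996), 157--190.

\bibitem[HR95]{HR95}
J.~Hoffstein and D.~Ramakrishnan, \emph{Siegel zeros and cusp forms}, Internat.
Math. Res. Notices (1995), no.~6, 279--308.

\bibitem[IK04]{IK04}
H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc.
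Colloq. Publ., vol.~53, 2004.

\bibitem[ILS00]{ILS00}
H.~Iwaniec, W.~Luo, and P.~Sarnak, \emph{Low lying zeros of families of
$L$-functions}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{91} (2000), 55--131.

\bibitem[JPSS83]{JPSS83}
H.~Jacquet, I.~I. Piatetski-Shapiro, and J.~A. Shalika, \emph{Rankin--Selberg
convolutions}, Amer. J. Math. \textbf{105} (1983), 367--464.

\bibitem[Kim03]{Kim03}
H.~H. Kim, \emph{Functoriality for the exterior square of $\mathrm{GL}_4$ and
the symmetric fourth of $\mathrm{GL}_2$}, J. Amer. Math. Soc. \textbf{16}
(2003), 139--183.

\bibitem[KM02]{KM02}
E.~Kowalski and P.~Michel, \emph{Zeros of families of automorphic $L$-functions
close to $1$}, Pacific J. Math. \textbf{207} (2002), 411--431.

\bibitem[KR18]{KR18}
A.~Knightly and C.~Reno, \emph{Weighted distribution of low-lying zeros of
$\mathrm{GL}(2)$ $L$-functions}, arXiv:1806.05869.

\bibitem[KS02]{KS02}
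H.~H. Kim and F.~Shahidi, \emph{Cuspidality of symmetric powers with
applications}, Duke Math. J. \textbf{112} (2002), 177--197.

\bibitem[Kub64]{Kub64}
J.~Kubilius, \emph{Probabilistic methods in the theory of numbers}, Transl.
Math. Monogr., vol.~11, Amer. Math. Soc., 1964.

\bibitem[Lam10]{Lam10}
Y.~Lamzouri, \emph{Distribution of values of $L$-functions at the edge of the
critical strip}, Proc. London Math. Soc. (3) \textbf{100} (2010), 835--863.

\bibitem[LRW10]{LRW10}
Y.-K. Lau, E.~Royer, and J.~Wu, \emph{Twisted moments of automorphic
$L$-functions}, J. Number Theory \textbf{130} (2010), 2773--2802.

\bibitem[Luo99]{Luo99}
W.~Luo, \emph{Values of symmetric square $L$-functions at $1$}, J. Reine Angew.
Math. \textbf{506} (1999), 215--235.

\bibitem[LW06]{LW06}
Y.-K. Lau and J.~Wu, \emph{A density theorem on automorphic $L$-functions and
some applications}, Trans. Amer. Math. Soc. \textbf{358} (2006), 441--472.

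\bibitem[LW08]{LW08}
Y.-K. Lau and J.~Wu, \emph{A large sieve inequality of
Elliott--Montgomery--Vaughan type for automorphic forms and two applications},
Int. Math. Res. Not. (2008), Art. ID rnm162.

\bibitem[MV99]{MV99}
H.~L. Montgomery and R.~C. Vaughan, \emph{Extreme values of Dirichlet
$L$-functions at $1$}, Number theory in progress, Vol.~2, de Gruyter, Berlin,
1999, pp.~1039--1052.

\bibitem[MW89]{MW89}
C.~M{\oe}glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de
$\mathrm{GL}(n)$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{22} (1989), 605--674.

\bibitem[RaW03]{RaW03}
D.~Ramakrishnan and S.~Wang, \emph{On the exceptional zeros of Rankin--Selberg
$L$-functions}, Compositio Math. \textbf{135} (2003), 211--244.

\bibitem[Roy00]{Roy00}
E.~Royer, \emph{Facteurs $\mathbb Q$-simples de $J_0(N)$ de grande dimension et
de grand rang}, Bull. Soc. Math. France \textbf{128} (2000), 219--248.

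\bibitem[Roy01]{Roy01}
E.~Royer, \emph{Statistique de la variable al\'eatoire $L(\mathrm{sym}^2f,1)$},
Math. Ann. \textbf{321} (2001), 667--687.

\bibitem[RW05]{RW05}
E.~Royer and J.~Wu, \emph{Taille des valeurs de fonctions $L$ de carr\'es
sym\'etriques au bord de la bande critique}, Rev. Mat. Iberoamericana
\textbf{21} (2005), 263--312.

\bibitem[RW07]{RW07}
E.~Royer and J.~Wu, \emph{Special values of symmetric power $L$-functions and
Hecke eigenvalues}, J. Th\'eor. Nombres Bordeaux \textbf{19} (2007), 703--753;
arXiv:math/0609227.

\bibitem[Xia15]{Xia15}
X.~Xiao, \emph{Distribution of values of symmetric power $L$-functions at the
edge of the critical strip}, arXiv:1508.00111.

\end{thebibliography}
\end{document}
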